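\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title{A Simple Approximation Scheme for\\ the Airplane Refueling Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the airplane refueling problem of Gamow and Stern (1958), a fleet of airplanes shares fuel in mid-air, and the planes turn away one at a time so that the last of them can fly as far as possible. The task is to choose the order in which they leave.

Gamzu and Segev proved that this problem admits a polynomial-time approximation scheme. Their proof combines two rounds of guessing, a reduction to generalized assignment, LP-rounding, and a decomposition that removes a pseudo-polynomial factor from the running time.

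We give a short and elementary proof of their theorem. The algorithm lists polynomially many subsets of the fleet, defined by one formula, and computes a longest path through them. Its correctness rests on a single covering lemma, and the exponent in its running time is $O(\frac{1}{\epsilon}\log\frac{1}{\epsilon})$.
\end{abstract}

% INTRO %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{sec:intro}

The \textit{airplane refueling problem} goes back to a story in the book \textit{Puzzle-Math} by Gamow and Stern~\cite{GamowS58}. A target lies beyond the range of every airplane we own. The planes can, however, take off together and pass fuel to each other, and a plane that has given away its fuel may leave the formation. In what order should the planes leave, if the last one is to get as far as possible?

\head{Problem definition.} An instance consists of $n$ airplanes, identified with $[n]=\{1,\ldots,n\}$. Airplane $j$ has a tank volume $v_j\ge 0$ and a consumption rate $c_j>0$. These are rational numbers, and $|\I|$ denotes the size of the instance in binary. For $S\subseteq[n]$, we write $v(S)=\sum_{j\in S}v_j$ and $c(S)=\sum_{j\in S}c_j$.

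As in~\cite{GamzuS19}, a solution is a permutation $\pi$ that lists the airplanes from the last to leave to the first. The tank of $\pi(i)$ is used up while exactly $\pi(1),\ldots,\pi(i)$ are flying, so the goal is to maximize the \textit{distance value}
\[
\sum_{i=1}^n \frac{v_{\pi(i)}}{c(\{\pi(1),\ldots,\pi(i)\})} \ .
\]
We call $\{\pi(1),\ldots,\pi(i)\}$ the $i$th \textit{prefix} of $\pi$, and denote the maximum distance value by $\opt$. Scaling all rates by a common factor does not affect approximation ratios, so we assume that $\min_j c_j=1$.

\head{Problem status.} Gamow and Stern solved the case of identical airplanes, and Woeginger~\cite{Woeginger10} asked for the complexity of the general case. Gamzu and Segev~\cite{GamzuS19} gave a polynomial-time approximation scheme (PTAS), along with a fast $1/12$-approximation. In recent preprints, Lomachenko and Enikeev~\cite{LomachenkoE26} show that a greedy rule is a $1/2$-approximation, and Harks~\cite{Harks26} shows that the problem is NP-hard.

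\subsection{Our results} \label{subsec:results}

{\bf A simple approximation scheme.} We give a new proof of the main theorem of~\cite{GamzuS19}, for arbitrary tank volumes and consumption rates.

\begin{theorem} \label{thm:ptas}
For every $\epsilon\in(0,1/2]$, a permutation of distance value at least $(1-\epsilon)\cdot\opt$ can be computed deterministically in time $\poly(|\I|)\cdot(n/\epsilon)^{O(\frac{1}{\epsilon}\log\frac{1}{\epsilon})}$.
\end{theorem}

The proof occupies Section~\ref{sec:ptas}, with a routine running time calculation left to Appendix~\ref{app:proofs}. The only algorithmic tool it needs is the computation of a longest path in an acyclic graph. It uses no linear programming, does not split the instance into subproblems, and treats large and small airplanes alike.

\subsection{Related work} \label{subsec:related}

The scheme of Gamzu and Segev~\cite{GamzuS19} views the problem as single-machine scheduling and cuts the timeline into geometric buckets. It guesses where airplanes cross bucket boundaries, forms a generalized assignment instance, and guesses a partial assignment for each size class. It then rounds a linear program by the method of Shmoys and Tardos~\cite{ShmoysT93} and bounds the resulting overflow. A further decomposition makes the running time polynomial. We borrow the size classes of that paper, together with the \textit{greedy assignment rule} that orders each class by tank volume. The observation that rates a factor of $n/\epsilon$ apart hardly interact also appears there.

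The work closest to ours in technique is the PTAS of Aouad and Segev~\cite{AouadS20} for incremental knapsack, whose exponent is $\tilde O(1/\epsilon^3)$. It yields a second proof that airplane refueling has a PTAS: take capacities $(1+\epsilon)^\tau$, and let item $j$ earn $v_j/(1+\epsilon)^\tau$ when it is introduced in period $\tau$. Their dynamic program records how much of each profit class has been used, and they round these vectors up on a grid whose step is a power of $2$, so that the rounding is monotone. The rounding in our Lemma~\ref{lem:cover} is a stripped-down form of this idea. Their problem is more general and has hard capacities, and their proof also involves an inverse problem, light and heavy classes, a truncation step, and a second dynamic program that decomposes the instance. We need none of these, for two reasons. A slight excess in consumption rate is harmless here, and we merge all size classes into logarithmically many queues at the outset.

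Our remaining ingredients are standard. Dynamic programming over prefixes is due to Held and Karp~\cite{HeldK62}. Megow and Verschae~\cite{MegowV18} restrict such a program to polynomially many subsets in their PTAS for minimizing $\sum_j w_jf(C_j)$. Counting the ways to divide $O(K/\epsilon)$ units among $K=O(\frac1\epsilon\log\frac n\epsilon)$ classes is a device used by Chekuri and Khanna~\cite{ChekuriK05} for multiple knapsack.

% OVERVIEW %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Technical Overview} \label{sec:overview}

{\bf Covering the prefixes.} A permutation is a chain of prefixes, so the problem can be solved exactly by a longest path computation over all $2^n$ subsets. Suppose we replace each prefix of an optimal permutation by a superset whose total rate is larger by a factor of at most $1+2\epsilon$. If these supersets are still nested, we lose at most that factor. It therefore suffices to find a small family of sets that contains such a chain.

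\head{Obtaining a small family.} We do this in two steps.
\begin{enumerate}
\item {\bf Few queues.} We round the rates to powers of $1+\epsilon$, and sort the airplanes into $K=O(\frac1\epsilon\log\frac n\epsilon)$ queues according to the exponent modulo $K$. Two rates in the same queue are then either equal or very far apart. As a result, an optimal prefix consists of an initial segment of each queue, except that some negligible airplanes may be missing. It is thus described by $K$ numbers, the total rates of these segments.

\item {\bf Nested grids.} For a prefix of total rate $t$, we round the $K$ numbers up to multiples of roughly $\epsilon t/K$. This adds at most $\epsilon t$ in total, and leaves only $(O(1/\epsilon))^K$ possibilities for each grid, which is polynomial in $n$. The grid step changes only by doubling, and this keeps the rounded sets nested.
\end{enumerate}

% PTAS %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
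\section{A Polynomial-Time Approximation Scheme} \label{sec:ptas}

{\bf Outline.} Section~\ref{subsec:reduction} describes the algorithm, and Section~\ref{subsec:analysis} shows that its approximation ratio is at least $1-3\epsilon$. Throughout, $1/\epsilon$ is an integer and $\epsilon\le 1/2$.

\subsection{Reduction to longest path} \label{subsec:reduction}

{\bf Rounding the rates.} We round each rate up to the nearest integer power of $1+\epsilon$. This cannot increase the distance value of any permutation, and decreases it by a factor of at most $1+\epsilon$. From now on, $c_j$ denotes the rounded rate, and $C=c([n])$. We number the airplanes so that $c_1\le\cdots\le c_n$, with airplanes of equal rate in order of non-increasing volume.

\head{Queues and budgets.} Let $K=\lceil\log_{1+\epsilon}(n/\epsilon)\rceil$. For $k\in[K]$, the \textit{queue} $Q_k$ consists of the airplanes $j$ with $\log_{1+\epsilon}c_j\equiv k \pmod K$. Distinct exponents within a queue differ by at least $K$. Hence, for two airplanes $j<j'$ in the same queue,
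\begin{equation} \label{eq:gap}
c_j=c_{j'} \qquad\text{or}\qquad c_j\le\frac{\epsilon}{n}\cdot c_{j'} \ .
\end{equation}
The \textit{depth} of an airplane $j\in Q_k$ is $d_j=c(Q_k\cap[j])$, the total rate of its queue up to and including $j$. A \textit{budget} is a vector $b\in\mathbb{R}_{\ge0}^K$, and we write $|b|=\sum_k b_k$. It selects from each queue the longest initial segment that it can pay for:
\[
S(b)=\bigcup_{k\in[K]}\{\,j\in Q_k : d_j\le b_k\,\} \ .
\]
By definition, $c(S(b))\le|b|$, and $S(b)\subseteq S(b')$ whenever $b\le b'$ coordinate-wise.

\head{Constructing the graph.} A budget $b$ is \textit{coarse} if, for some $T\in\{1,2,4,\ldots\}$ with $T\le C$,
\[
|b|\le 4T \qquad\text{and}\qquad \text{every } b_k \text{ is an integer multiple of } \epsilon T/K \ .
\]
Let $\F$ consist of $\emptyset$, $[n]$, and the sets $S(b)$ for all coarse budgets $b$. We form an acyclic graph with vertex set $\F$. Whenever $S\subsetneq S'$, it has an arc from $S$ to $S'$ of length $v(S'\setminus S)/c(S')$.

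\head{The algorithm.} We compute a longest path $\emptyset=R_0\subsetneq R_1\subsetneq\cdots\subsetneq R_m=[n]$ in this graph. The output lists $R_1$ first, then $R_2\setminus R_1$, and so on, each in arbitrary order. The prefix that ends with an airplane of $R_\ell\setminus R_{\ell-1}$ is contained in $R_\ell$. Therefore, the distance value of the output is at least the length of the path.

\begin{lemma} \label{lem:time}
The algorithm runs in time $\poly(|\I|)\cdot(n/\epsilon)^{O(\frac1\epsilon\log\frac1\epsilon)}$.
\end{lemma}

\subsection{Analysis} \label{subsec:analysis}

{\bf The greedy assignment rule.} Take an optimal permutation for the rounded instance. For each rate, rearrange the airplanes of that rate, within the positions they occupy, in order of increasing index. This changes no denominator in the objective, and matches larger volumes with smaller denominators. The resulting permutation $\pi^*$ is thus still optimal, and it lists airplanes of equal rate by increasing index. Let $P_i$ be its $i$th prefix, and let $t_i=c(P_i)$. Note that $1\le t_1\le\cdots\le t_n=C$.

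\begin{lemma} \label{lem:cover}
There are sets $S_1\subseteq\cdots\subseteq S_n$ in $\F$ such that $P_i\subseteq S_i$ and $c(S_i)\le(1+2\epsilon)\,t_i$ for all $i\in[n]$.
\end{lemma}

\begin{proof}
\textit{Exact budgets.} Let $x^i$ be the smallest budget that selects all of $P_i$. That is, $x^i_k$ is the largest depth of an airplane in $P_i\cap Q_k$, or $0$ if there is none. Then $P_i\subseteq S(x^i)$, $c(S(x^i))=|x^i|$, and $x^1\le\cdots\le x^n$.

Consider an airplane $j\in S(x^i)\setminus P_i$. Its queue contains some $j'\in P_i$ with $j<j'$. If $c_j=c_{j'}$, then $\pi^*$ would list $j$ before $j'$, contradicting $j\notin P_i$. So~\eqref{eq:gap} gives $c_j\le\epsilon c_{j'}/n\le\epsilon t_i/n$. There are at most $n$ such airplanes, and hence
\[
|x^i|=c(S(x^i))\le(1+\epsilon)\,t_i \ .
\]

\textit{Coarse budgets.} Let $T_i$ be the power of $2$ with $T_i\le t_i<2T_i$, and let $\delta_i=\epsilon T_i/K$. We obtain $b^i$ by rounding each coordinate of $x^i$ up to a multiple of $\delta_i$, and set $S_i=S(b^i)$. Then $P_i\subseteq S(x^i)\subseteq S_i$, and
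\[
c(S_i)\le|b^i|\le|x^i|+K\delta_i\le(1+2\epsilon)\,t_i\le 4T_i \ .
\]
Since $1\le T_i\le C$, the budget $b^i$ is coarse, and so $S_i\in\F$.

It remains to check that the sets are nested. The ratio $\delta_{i+1}/\delta_i=T_{i+1}/T_i$ is an integer, so $b^{i+1}_k$ is a multiple of $\delta_i$. Moreover, $b^{i+1}_k\ge x^{i+1}_k\ge x^i_k$. As $b^i_k$ is the smallest multiple of $\delta_i$ that is at least $x^i_k$, we get $b^i_k\le b^{i+1}_k$ for every $k$. Thus $S_i\subseteq S_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Take the sets of Lemma~\ref{lem:cover} and let $S_0=\emptyset$. Since $S_n\supseteq P_n=[n]$, omitting repetitions from $S_0,\ldots,S_n$ leaves a path from $\emptyset$ to $[n]$. Airplane $\pi^*(i)$ belongs to $S_i$, so it lies in $S_\ell\setminus S_{\ell-1}$ for exactly one $\ell\le i$, and for this index $c(S_\ell)\le c(S_i)\le(1+2\epsilon)\,t_i$. The length of the path is therefore
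\[
\sum_{\ell=1}^n\frac{v(S_\ell\setminus S_{\ell-1})}{c(S_\ell)}
\;\ge\;\frac{1}{1+2\epsilon}\sum_{i=1}^n\frac{v_{\pi^*(i)}}{t_i}
\;\ge\;\frac{\opt}{(1+2\epsilon)(1+\epsilon)}
\;\ge\;(1-3\epsilon)\cdot\opt \ ,
\]
where $\opt$ refers to the original instance, and the factor $1+\epsilon$ accounts for rounding the rates. The algorithm finds a path at least this long. Its output has at least this distance value under the rounded rates, and hence under the original ones. To reach a prescribed accuracy $\epsilon_0\in(0,1/2]$, we run the algorithm with $\epsilon=1/\lceil 3/\epsilon_0\rceil$. Lemma~\ref{lem:time} gives the running time.
\end{proof}

% REFERENCES %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{10}

\bibitem{AouadS20}
A.~Aouad and D.~Segev.
\newblock An approximate dynamic programming approach to the incremental knapsack problem.
\newblock arXiv:2010.07633, 2020.

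\bibitem{ChekuriK05}
C.~Chekuri and S.~Khanna.
\newblock A polynomial time approximation scheme for the multiple knapsack problem.
\newblock {\em SIAM Journal on Computing}, 35(3):713--728, 2005.

\bibitem{GamowS58}
G.~Gamow and M.~Stern.
\newblock {\em Puzzle-Math}.
\newblock Viking Press, 1958.

\bibitem{GamzuS19}
I.~Gamzu and D.~Segev.
\newblock A polynomial-time approximation scheme for the airplane refueling problem.
\newblock {\em Journal of Scheduling}, 22(1):119--135, 2019.
\newblock Our description follows arXiv:1512.06353.

\bibitem{Harks26}
T.~Harks.
\newblock NP-completeness of the airplane refueling problem.
\newblock arXiv:2612.10978, 2026.

\bibitem{HeldK62}
M.~Held and R.~M. Karp.
\newblock A dynamic programming approach to sequencing problems.
\newblock {\em Journal of the Society for Industrial and Applied Mathematics}, 10(1):196--210, 1962.

\bibitem{LomachenkoE26}
O.~Lomachenko and A.~Enikeev.
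\newblock A fast greedy algorithm with a 0.5 approximation guarantee for the airplane refueling problem.
\newblock arXiv:2610.15222 (revised version), 2026.

\bibitem{MegowV18}
N.~Megow and J.~Verschae.
\newblock Dual techniques for scheduling on a machine with varying speed.
\newblock {\em SIAM Journal on Discrete Mathematics}, 32(3):1541--1571, 2018.

\bibitem{ShmoysT93}
D.~B. Shmoys and {\'E}.~Tardos.
\newblock An approximation algorithm for the generalized assignment problem.
\newblock {\em Mathematical Programming}, 62:461--474, 1993.

\bibitem{Woeginger10}
G.~J. Woeginger.
\newblock The airplane refueling problem.
\newblock In {\em Open Problems -- Scheduling}, Dagstuhl Seminar Proceedings 10071, 2010.

\end{thebibliography}

% APPENDIX %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Additional Proofs} \label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:time}}

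There are at most $1+\log_2C=O(|\I|)$ choices of $T$. For each one, the coarse budgets correspond to the vectors of $K$ non-negative integers with sum at most $4K/\epsilon$. Their number is
\[
\binom{4K/\epsilon+K}{K}\le\left(\frac{5e}{\epsilon}\right)^{K}\le\left(\frac{n}{\epsilon}\right)^{\frac{3}{\epsilon}\ln\frac{5e}{\epsilon}} \ .
\]
The first inequality uses $\binom{N}{K}\le(eN/K)^K$. The second uses $K\le\frac{2}{\epsilon}\ln\frac n\epsilon+1\le\frac3\epsilon\ln\frac n\epsilon$, which follows from $\ln(1+\epsilon)\ge\epsilon/2$.

We list these vectors in lexicographic order, compute their sets, build the graph, and find a longest path by processing the vertices in order of cardinality. This takes a number of arithmetic operations that is quadratic in the number of coarse budgets, up to a factor of $\poly(|\I|,1/\epsilon)$. The rounded rates are powers of the rational number $1+\epsilon$ with exponents $O(|\I|/\epsilon)$, and every path has at most $n$ arcs. Hence all numbers involved have $\poly(|\I|,1/\epsilon)$ bits, and the bound follows. \qed

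\end{document}
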